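# Minimum Forcing Sets for the Miura-ori in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballinger, Damian, Eppstein, Flatland, Ginepro and Hull gave an O(m²n²) time bound for finding a minimum forcing set of a locally flat-foldable m×n Miura-ori. We give a deterministic algorithm that takes O(mn log⁴(mn)) time, which is optimal up to logarithmic factors. It rests on an exact formula that splits the optimum over the contour lines of a height function. More generally, it finds a minimum feedback arc set in any plane Eulerian digraph with at most one vertex of degree greater than four.

## 1. Introduction

The m×n Miura-ori has mn cells. Each interior node meets four creases: one *leg*, which makes obtuse angles with its two neighbours, and three *toes*. A mountain–valley assignment μ labels each crease ±1. It is *locally flat-foldable* exactly when, at every interior node,

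$$\mu(\text{leg})=\sum \mu(\text{toes}) \tag{1}$$

(see [1, 2]). A set of creases is *forcing* for μ if no other locally flat-foldable assignment agrees with μ on it. As in the main theorem of [1], only local flat-foldability is considered. Let f(μ) be the minimum size of a forcing set.

### Previous results

Ballinger et al. [1] reduced the problem to minimum feedback arc set in a planar digraph and stated a running time of O(m²n²). For m,n ≥ 2, they also gave the tight bounds m+n−2 ≤ f(μ) ≤ ⌈mn/2⌉.

I know of no later improvement to this running time. Subsequent work on forcing sets treats other models, such as single vertices [3] and rigid folding [4]. For general planar digraphs of size N, the minimum size of a feedback arc set equals the maximum number of arc-disjoint directed cycles (Lucchesi–Younger [5]). The best exact algorithm I know for that class takes O(N^{5/2} log N) time (Gabow [6]). A 2-approximation can be found in O(N log N) time (Stamm [7]).

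### New results

**Theorem 1.** A minimum forcing set of any locally flat-foldable m×n Miura-ori can be found deterministically in O(mn log⁴(mn)) time.

The output can have mn/2 creases, so Ω(mn) time is necessary.

Theorem 1 is a case of the next result. Write τ(H) for the minimum number of arcs meeting all directed cycles of H. Saddles, layers and the graphs P_K, Q_K are defined in Section 2 and can be computed in linear time.

**Theorem 2.** Let H be a connected plane Eulerian digraph with N arcs, in which every vertex except possibly one vertex o has total degree at most 4. Let d be the out-degree of o, let s be the number of saddles, and let c be the number of layers that avoid o. Then

$$\tau(H)=d+c+s-\sum_{\text{layers }K}\iota(K), \tag{2}$$

where ι(K) is the maximum size of a common forest of P_K and Q_K. A minimum feedback arc set, together with τ(H) arc-disjoint directed cycles certifying it, can be found deterministically in O(N + s log⁴ N) time.

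For the Miura-ori, (2) is an exact formula for f(μ). There d = m+n−2, and the saddles are the nodes whose two collinear creases have opposite labels.

### Tools and credit

We use two published algorithms.

**(T1)** A maximum flow from a set of sources to a set of sinks in a directed planar network of size N can be found deterministically in O(N log³ N) time. It is integral if the capacities are. (Borradaile, Klein, Mozes, Nussbaum and Wulff-Nilsen [8].)

**(T2)** Suppose every node of a digraph is reachable from r. A node x *dominates* y if every r–y path contains x. The dominator tree can be computed in linear time. If no node except r dominates another node, then in linear time one can order the nodes so that every v ≠ r either has an arc from r, or has one in-neighbour before it and one after it. (This is the low-high order of Georgiadis and Tarjan [9].)

The height function below is the classical one for the six-vertex model; see [10] for a recent use on the Miura-ori. Splitting the problem by height was suggested by the greedy algorithm for Frank's base polyhedron of strong orientations [11], although our proof does not use that theory. The marking in Lemma 5 is the Kauffman–Temperley correspondence between trees and matchings. Section 4 adapts the flow-and-contract scheme of Arkhipov and Kolmogorov [12]. They pack forests of a single graph, whereas the boundary of the sheet requires two different graphic matroids.

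## 2. Layers

### 2.1 From creases to a digraph

We recall the reduction of [1]. Number the horizontal lines 0,…,m. We may assume that legs point left on odd lines and right on even lines. Direct horizontal creases to the right, and zigzag creases from an odd line to an even line. At each node, either the leg enters and all toes leave, or the reverse holds.

Now reverse every valley crease and collapse the boundary of the sheet to one vertex o. Call the resulting digraph H. Condition (1) says exactly that H is Eulerian. The out-degree of o is m+n−2.

Two Eulerian orientations of a graph differ on a union of directed cycles, and reversing a directed cycle keeps an orientation Eulerian. Hence the forcing sets are exactly the feedback arc sets of H, and **Theorem 2 implies Theorem 1**.

### 2.2 Heights and layers

Let H be as in Theorem 2, drawn on the sphere. We subdivide any loops, so H is loopless. Every cut of H is crossed equally often in both directions. Therefore the faces have integer *heights* such that the face to the left of each arc is one higher than the face to its right. The *level* of an arc is the height of its right face.

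A vertex v ≠ o has one of three types.

- It has degree 2, and its two arcs have the same level.
- It is a *saddle*: the heights around it are t, t+1, t, t+1. Its four arcs have level t and alternate in and out.
- It is a *contact*: the heights are t, t+1, t+2, t+1. It has a consecutive in–out pair of level t and a consecutive in–out pair of level t+1.

Join two arcs if they have the same level and share a vertex other than o. The connected classes, regarded as subgraphs, are the *layers*. Each layer K is Eulerian, and K∖{o} is connected as a point set. Different layers meet only at contacts and at o.

A *face of K* means a face of K drawn by itself. Such a face has at most one corner at o. Otherwise a closed curve through o inside the face would separate K∖{o}. At all other vertices the arcs of K alternate in and out. Thus every face of K is bounded by a directed closed trail. It is a *left face* or a *right face* according to the side of the trail on which it lies.

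Let S = S_K be the set of saddles of K. Define two multigraphs with edge set S:

- P = P_K has the left faces as vertices. Each saddle joins the faces at its two left corners.
- Q = Q_K is defined in the same way from the right faces.

Both are connected, because two arcs of K meeting away from o have equal or adjacent left faces, and likewise for right faces.

Put p = |V(P)| and q = |V(Q)|, and let r_P, r_Q be the graphic rank functions. A *common forest* is a subset of S that is a forest in both graphs. Let B be the set of left faces with a corner at o. Write P/B for P with the vertices of B identified, with P/∅ = P.

**Lemma 3.** P/B and Q are planar duals.

*Proof.* If o ∈ K, split o into vertices of degree 2, one for each right corner. This merges the faces in B and leaves the other faces unchanged. The result is a connected plane graph with all degrees 2 or 4. Its two checkerboard (Tait) graphs are P/B and Q, and the checkerboard graphs of such a graph are dual. ∎

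To *open a saddle to the left*, replace it by two vertices of degree 2, each keeping the two arcs of one right corner. This joins the two left corners. Opening to the right is symmetric.

**Lemma 4.** For every A ⊆ S, the arcs of K can be partitioned in linear time into

$$p+q-1-r_P(A)-r_Q(S\setminus A)$$

directed closed trails.

*Proof.* Open A to the left and S∖A to the right. The resulting plane digraph has (p−r_P(A)) + (q−r_Q(S∖A)) faces. It consists of directed cycles that are disjoint except at o, so by Euler's formula it has one more face than it has cycles. These cycles are the required trails of K. ∎

## 3. From common forests to a feedback arc set

Feedback arc sets of the individual layers need not combine into one for H, because a directed cycle can change layers at contacts. We show that they can always be chosen compatibly.

Call a cyclic order of V(K) *good* if every face of K is bounded by a simple cycle that visits its vertices in that cyclic order.

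**Lemma 5.** Given a common spanning tree I of P and Q, a good order of K can be found in linear time.

*Proof.* Mark any arc, and root I in P and in Q at the two faces of that arc. Each saddle in I has a child endpoint in P and a child endpoint in Q. Mark the arc at that saddle which separates the corners of these two faces. Every face now has exactly one marked arc, so the marks match left faces with right faces.

For a nonempty proper set X of left faces, let R(X) be the set of right faces that share an arc with a member of X. At least |X| edges of the tree I meet X in P. They form a nonempty forest of Q with all endpoints in R(X). Hence

$$|R(X)|\ge |X|+1. \tag{3}$$

Suppose a simple directed cycle Z avoids the marks. Let X and Y be the sets of left and right faces in the disc to the right of Z. The marks match X with Y, so |X| = |Y| > 0. The left faces along Z lie in the other disc. Thus X is proper and R(X) ⊆ Y, contradicting (3).

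So the unmarked arcs have a topological order. Each facial trail is an increasing path followed by one marked arc. Closing the order into a cycle therefore gives a good order. ∎

The next lemma will order the contacts between neighbouring layers.

**Lemma 6.** Let Λ be a connected plane bipartite multigraph with black and white vertices and at least one edge. Suppose an extra point is joined, without crossings, to some vertices by one *spoke* each (possibly to none). In linear time one can find a linear order of E(Λ) that lists the edges at each black vertex clockwise and those at each white vertex counterclockwise, starting just after the spoke whenever there is one.

*Proof.* Adding spokes only strengthens the claim, so assume there is at least one. If all spokes end in one colour, draw a new spoke along an existing spoke and then along the next edge at its endpoint. Now both colours have a spoked vertex.

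We reduce to the case in which every vertex is spoked. For each corner between two edges at a white vertex, other than a corner containing a spoke, draw an auxiliary edge alongside these two edges, joining their black ends. This creates no crossings. The auxiliary edges connect all neighbours of each white vertex, so they connect all black vertices.

Choose a spanning forest of the auxiliary graph with exactly one spoked vertex in each tree. Contract this forest and delete the other auxiliary edges. The new graph is plane, connected and bipartite, and each black vertex has exactly one spoke. The rotation at a contracted vertex restricts to the rotation at each of its constituents. Hence an order valid for the new graph is valid for the old one. Repeat with the colours exchanged. These steps take linear time.

Now every vertex prescribes a linear order of its edges. It suffices to show that these orders have no directed cycle in their union, since we can then sort topologically.

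Thicken the vertices to discs that touch at the midpoints of the edges. Consecutive edges in a prescribed order correspond to a boundary segment of a disc that is not crossed by its spoke. These segments run clockwise on black discs and counterclockwise on white discs.

A simple directed cycle of segments would be a Jordan curve. It cannot stay on one disc, so it uses discs of both colours. It therefore has a black disc on its right and a white disc on its left. But it avoids the connected set formed by the extra point, the spokes and the interiors of all discs. This is impossible. ∎

**Lemma 7 (gluing).** Given a good order of every layer, one can find in linear time a linear order of V(H) that induces all these cyclic orders.

*Proof.* Pull the two layers slightly apart at each contact, and join the two copies of the contact by a short *link*. Distinct layers now meet only at o. Each link lies in a left face of its lower layer and a right face of its upper layer.

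Form a bipartite multigraph whose vertices are the faces of all the layers. Each contact is an edge joining the two faces just described. Call a component with at least one edge a *cluster*. Let Θ be the multigraph whose nodes are the layers and the clusters, with one edge KΛ for each face of K in Λ.

*Step 1: Θ is a forest.* Fix a layer K. For every other layer K′, the set K′∖{o} lies in one face of K. Label K′ and all its faces by that face, and label each face of K by itself.

The two faces joined by a contact have the same label, because the link connects their layers without crossing K. Thus each cluster has a single label, and labels are constant on components of Θ−K. The edge at K given by a face φ leads to a cluster labelled φ. So different edges at K lead to different components of Θ−K. No cycle passes through K, and hence Θ is a forest. The argument also shows:

(∗) Every layer in the branch of Θ−K reached through φ lies in φ ∪ {o}.

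*Step 2: ordering a cluster.* For a face φ of a layer K, let C_φ be its boundary cycle. Let D_φ be the complement of φ, a closed disc containing K.

Let φ and φ′ be distinct faces in one cluster Λ. By Step 1 they belong to different layers K and K′. By (∗), the connected set D_φ∖{o} avoids K′, and it contains K∖{o} ⊆ φ′. Hence D_φ∖{o} ⊆ φ′, and symmetrically. Consequently:

(∗∗) D_φ and D_φ′ can meet only at o. If they do, then o lies on both C_φ and C_φ′.

By the labelling in Step 1, the links of Λ avoid all these discs except at their ends. Place a vertex inside each disc and extend the links to it. Add a spoke from o to that vertex whenever o lies on the boundary of the disc. This is a plane drawing of Λ with spokes.

The cycle C_φ runs clockwise around D_φ when φ is a left face, and counterclockwise otherwise. Apply Lemma 6 with the left faces black. If there are spokes, prepend o to the resulting order. Then close the order into a cycle. We obtain a cyclic order on the contacts of Λ, and possibly o, that agrees with every C_φ in Λ.

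*Step 3: merging.* Each node of Θ now carries a cyclically ordered set of vertices of H. Adjacent nodes K and Λ, joined through φ, have a nonempty intersection. This intersection lies on C_φ; for the vertex o this follows from (∗∗). Both orders agree with C_φ, so they agree with each other.

Within one tree of Θ, the nodes containing any given vertex form a subtree. A contact occurs in just two layers and the cluster between them, so only o needs an argument. Consider the path between two layers that contain o. If K is an intermediate layer, then by (∗) o lies in the closures of two different faces of K, so o ∈ K. The intermediate clusters then contain o by (∗∗). Finally, every cluster containing o is adjacent to a layer containing o.

Root each tree at a node containing o, if it has one. Working downwards, cut each cyclic order into a linear order as follows:

- Start at o if it is present. The parent, if any, then also contains o.
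- Otherwise start at the first vertex, in the parent's order, that is shared with the parent.
- Cut a root without o anywhere.

Adjacent linear orders now agree on their intersection. Two linear orders that agree on their intersection have a common extension. By the subtree property, each node meets the previously processed nodes of its tree only inside its parent. So all orders in a tree have a common extension. Different trees share at most o, so a global extension exists.

The orders have total length O(N), and one topological sort finds such an extension. ∎

**Proposition 8.** Given an inclusion-maximal common forest I_K for each layer K, one can find in O(N) time a feedback arc set of H of size at most

$$\sum_K\bigl(p_K+q_K-1-|I_K|\bigr).$$

*Proof.* In each layer, extend I to spanning trees I ∪ J_P of P and I ∪ J_Q of Q. The sets J_P and J_Q are disjoint by maximality of I. Open the saddles of J_P to the left and those of J_Q to the right, one at a time.

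Consider opening x ∈ J_P. The trails bounding right faces are unchanged, and each is connected after removing the point o. Also Q−x is connected, since it contains the spanning tree I ∪ J_Q. So the layer minus o stays connected. Its new graphs are P/x and Q−x, with spanning trees I ∪ (J_P−x) and I ∪ J_Q. The case x ∈ J_Q is symmetric.

We obtain a digraph H′ of the same kind as H. In each of its layers, I is a common spanning tree, so there are |I|+1 left faces. Lemmas 5 and 7 give a linear order of V(H′) in which every facial cycle of every layer has exactly one backward arc. The left faces partition the arcs of a layer, so each layer has |I|+1 backward arcs.

Restore each opened saddle at the position of its earlier copy. A forward arc can become backward only if its head was a later copy, and each copy has one entering arc. The number of backward arcs in K is therefore at most

$$(|I|+1)+(p-1-|I|)+(q-1-|I|)=p+q-1-|I|.$$

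The backward arcs of any linear order form a feedback arc set. ∎

## 4. Maximum common forests in near-linear time

Let G = (V,E) be a connected planar multigraph of size N, and let B ⊆ V. Let M₁ and M₂ be the graphic matroids of G and G/B, with rank functions r₁ and r₂. A *packing* is a pair of disjoint sets F₁, F₂ with F_k independent in M_k. Its size is |F₁|+|F₂|.

**Proposition 9.** In O(N log⁴ N) time one can find a packing and a set A ⊆ E such that

$$|F_1|+|F_2|=r_1(A)+r_2(A)+|E\setminus A|. \tag{4}$$

Put w(v) = 1 for v ∈ B, and w(v) = 2 otherwise. For nonempty X ⊆ V, let w(X) be the sum of its weights, and define

$$\kappa(X)=\begin{cases}w(X)-1&\text{if }X\cap B\ne\emptyset,\\ w(X)-2&\text{otherwise.}\end{cases}$$

Write i_U(X) for the number of edges of U with both ends in X. For a packing with union U,

$$i_U(X)\le(|X|-1)+\bigl(|X|-\max(1,|X\cap B|)\bigr)=\kappa(X). \tag{5}$$

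Call the packing *slack* if (5) is strict whenever |X| ≥ 2.

An orientation of an edge set W is *admissible* if each v has in-degree at most w(v). Given such an orientation, add a root σ with w(v)−indeg(v) *free arcs* to each v, and one *boundary arc* to each v ∈ B. Every vertex of V then has exactly two entering arcs.

For nonempty X ⊆ V, let ρ(X) count all arcs entering X, and let ρ₀(X) count those that are not boundary arcs. Then

$$\rho_0(X)=w(X)-i_W(X),\qquad \rho(X)=\rho_0(X)+|X\cap B|. \tag{6}$$

### 4.1 Extracting two forests

**Lemma 10.** If ρ(X) ≥ 2 and ρ₀(X) ≥ 1 for every nonempty X ⊆ V, then W can be partitioned into a packing in linear time.

*Proof.* Build a digraph L whose nodes are the edges of W, the free arcs, and three new nodes r, a, z. The two *entries* of a vertex v ∈ V are the nodes for its two entering arcs, where z stands for a boundary arc. The arcs of L go

- from r to a and to z;
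- from both a and z to every free arc;
- from both entries of u to every edge of W with tail u.

Let e ∈ W have tail u. Since ρ₀ ≥ 1, some σ–u path starts with a free arc. Thus e is reachable from r in L avoiding a, and also avoiding z. Since ρ ≥ 2, some σ–u path avoids any prescribed arc, so no other edge or free arc dominates e. Clearly a, z and the free arcs have no dominator other than r and themselves. Hence (T2) applies.

Delete r from the resulting order. Every node other than a and z lies strictly between its two in-neighbours. So a and z are the extreme nodes. Reverse the order if necessary to make z last.

Put an edge in F₁ if it is the earlier entry of its head, and in F₂ otherwise. Each F_k has in-degree at most one at every vertex. Positions strictly increase along directed paths of F₁ and strictly decrease along those of F₂, so neither has a directed cycle. No edge of F₂ enters B, because z is last. Thus both properties of F₂ survive the identification of B. A digraph with in-degrees at most one and no directed cycle is a forest. ∎

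### 4.2 Repairing an orientation

**Lemma 11.** Suppose G is loopless and U is the union of a slack packing. Given J ⊆ E∖U and an admissible orientation D of U ∪ J, one can find a packing of size at least |U|+|J|/4 in linear time.

*Proof.* To *discard* an edge u→v, replace it by a free arc σ→v. This increases ρ(X) and ρ₀(X) by one if u,v ∈ X, and leaves them unchanged otherwise.

Perform the following three stages. Strong components always refer to the original D, while ρ and ρ₀ are evaluated at the start of each stage.

1. Discard one edge inside each strong component C with ρ(C) = 0.
2. Discard one edge inside each inclusion-minimal nonempty set X with ρ(X) = 1.
3. Discard one edge inside each strong component C with ρ₀(C) = 0.

By (6), each treated set has an edge inside it.

*Correctness.* Any set with ρ = 0 contains a strong component with ρ = 0. So ρ ≥ 1 after stage 1, and ρ ≥ 2 after stage 2. If then ρ₀(X) = 0, no edge with head in X has been discarded. Hence X contains a strong component with ρ₀ = 0, which stage 3 treats. Lemma 10 therefore applies at the end.

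*The sets of stage 2.* At this stage ρ ≥ 1. By submodularity of ρ, if two sets with ρ = 1 intersect, their intersection also has ρ = 1. So the minimal sets are disjoint.

Call an arc e a *bridge* if every path from σ to its head uses e. For a bridge e, let X_e be the set of vertices that can reach its head without using e. Then e is the only arc entering X_e. Every vertex of X_e both reaches and is reached from the head of e inside X_e, so X_e is strongly connected. If e is the only arc entering a set X, then e is a bridge and X ⊇ X_e. Thus every minimal set has the form X_e, and lies in one strong component of D.

Let β(x) be the last arc common to all σ–x paths, if there is one. All these values come from one dominator computation after subdividing the arcs. We claim that X_e is minimal exactly when β equals e throughout X_e.

If a proper subset of X_e has a single entering arc g, then g ≠ e and β(head g) = g. Conversely, suppose β(x) = g ≠ e for some x ∈ X_e. On a simple σ–x path, g comes after e, so both ends of g lie in X_e. Also g is a bridge. Then X_e ∩ X_g has ρ = 1 and misses the tail of g, so X_e is not minimal. This proves the claim.

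For each bridge e, search backwards from its head without using e. Abort on meeting a vertex with β ≠ e. The searches expand disjoint sets of vertices, so they find all minimal sets in linear total time.

*Counting discards.* Every treated set X has at least two vertices, since G is loopless. Hence i_U(X) ≤ κ(X)−1. By (6), a set of stage 1 contains κ(X)+2 edges, so it contains at least three edges of J. A set of stage 2 or 3 contains at least κ(X)+1 edges, so it contains at least two edges of J.

Fix a strong component C containing j sets of stage 2.

- If stage 3 treats C, nothing was discarded in C earlier. There is one discard and there are at least two edges of J.
- If stage 1 treats C, there are j+1 discards and at least max(3,2j) edges of J.
- Otherwise there are j discards and at least 2j edges of J.

Since j+1 ≤ ¾·max(3,2j) for all j ≥ 0, at most ¾|J| edges are discarded in total. ∎

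### 4.3 Proof of Proposition 9

We maintain a set A of contracted edges and disjoint bases of A in M₁ and M₂. The *current graph* is G/A, with B replaced by its image and w defined accordingly. It is planar, and its two matroids are M₁/A and M₂/A.

We also maintain a packing (F₁,F₂) of the current graph, with union U. Together with the stored bases, it gives a packing of G of size r₁(A)+r₂(A)+|U|. Let Δ be the gap between this size and the optimum. Initially A = U = ∅. Each round has three steps.

**Step 1: contract.** Let T be the largest subset of U such that F_k ∩ T spans T in the k-th current matroid, for k = 1,2. It exists because such subsets are closed under union. (They are analogous to the clumps of Gabow and Westermann [13].)

Move F_k ∩ T to the k-th stored basis and contract T. Then add all loops of the current graph to A as well. They are loops in both matroids. The invariants hold, and Δ is unchanged.

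The remaining packing is slack. Indeed, if equality held in (5) for some |X| ≥ 2, then the edges of F₁ inside X would form a spanning tree of X, and those of F₂ a spanning tree of X/(X∩B). These edges could be added to T, contradicting its maximality.

To compute T, start with U and repeatedly remove an edge of either forest that is not spanned, in the other matroid, by what remains of the other forest. No edge of T is ever removed, and the process ends at T.

We implement this with component labels for both forests, using the method of Even and Shiloach [14]. When a tree splits, search its two parts in alternation, scanning all incidences with U. Relabel the part that finishes first, and queue the edges of the other forest whose ends have become separated. The cost is proportional to the number of incidences in the smaller part. Each incidence is in a smaller part O(log N) times, so the total time is O(N log N).

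If U now contains every current edge, stop. The combined packing satisfies (4).

**Step 2: one planar flow.** Orient F₁ away from arbitrary roots. Orient F₂ away from roots in the graph with B identified, choosing B as a root if it is nonempty. This orients U admissibly.

Build the following planar network.

- Each edge u→v of U gives an arc v→u of capacity one.
- Each edge outside U gets a midpoint, with unit arcs to its two ends and a unit arc from its own pendant source.
- Each vertex v has an arc of capacity w(v)−indeg(v) to its own pendant sink.

This is the residual network for assigning edges to endpoints with capacities w. Compute an integral maximum flow by (T1). Reverse the edges of U that carry flow. Let J be the set of edges outside U whose midpoints carry flow, and direct each towards the end receiving its flow. We obtain an admissible orientation of U ∪ J, and |U ∪ J| is the maximum size of an admissibly orientable edge set.

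The k-th forest of an optimal packing of G becomes independent in M_k/A after losing at most r_k(A) edges. So the current graph has a packing of size at least |U|+Δ. Every packing is admissibly orientable, and hence |J| ≥ Δ.

Moreover, |J| ≥ 1. For any current edge e ∉ U, (5) gives i_{U+e}(X) ≤ w(X) for all X. So U+e is admissibly orientable by Hall's theorem.

**Step 3: repair.** Replace the current packing by the one from Lemma 11.

Every complete round decreases the nonnegative integer Δ by at least max(1,Δ)/4. Initially Δ ≤ N, so the algorithm stops after O(log N) rounds. Each round takes O(N log³ N) time. ∎

## 5. Proof of Theorem 2

Compute the layers and their graphs in O(N) time. For each layer K, apply Proposition 9 to G = P and the set B of Section 2.2. Here E = S. This takes O(N + s log⁴ N) time over all layers.

Extend F₂ to a spanning tree T₂ of P/B, and put I = F₁∖T₂. Then I is a forest of P. By Lemma 3, S∖T₂ is a spanning tree of Q, so I is also a forest of Q. By (4) and the formula for dual rank,

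$$
\begin{aligned}
|I|&\ge |F_1|+|F_2|-r_2(S)\\
&=r_1(A)+\bigl(|S\setminus A|+r_2(A)-r_2(S)\bigr)\\
&=r_P(A)+r_Q(S\setminus A).
\end{aligned}
$$

No common forest can exceed the last expression. Therefore

$$|I|=\iota(K)=r_P(A)+r_Q(S\setminus A).$$

Let

$$t=\sum_K\bigl(p_K+q_K-1-\iota(K)\bigr).$$

Lemma 4 gives t arc-disjoint directed closed trails in H, each of which contains a directed cycle. Proposition 8 gives a feedback arc set with at most t arcs. Hence τ(H) = t, and both optimal objects are found in O(N) additional time.

Finally, Euler's formula gives

$$p_K+q_K-1=1+\sum_{v\in V(K)}\bigl(\operatorname{outdeg}_K(v)-1\bigr).$$

This equals |S_K|+1 if K avoids o, and |S_K|+outdeg_K(o) otherwise. Summing over the layers yields (2). This proves Theorem 2 and, by Section 2.1, Theorem 1. ∎

**Examples.** The diagonal-stripe assignment of [1] has c = s = 0, so (2) gives m+n−2. The standard 3×3 assignment has one layer, whose two graphs are a four-edge star and a 4-cycle. Here d = 4, c = 0, s = 4 and ι = 3, so (2) gives 5 = ⌈9/2⌉.
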